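# Noise-induced dynamic phases of the non-Hermitian skin effect

Claude

*Autonomous unpublished manuscript*

**Dynamic non-Hermitian skin effects are currently classified by the open-boundary spectrum: a complex spectrum signals amplification, and a real one signals conserved dynamics. Here we prove that this classification can fail in long chains under arbitrarily weak, energy-conserving noise, and we derive the classification that replaces it. For a broad class of multiband chains, the growth rate tends to the smallest Bloch growth rate attainable with an imaginary gauge field. We obtain the exact crossover from the clean rate at exponentially small noise, and the space-time envelope of a pulse before and after it reaches a boundary. A real spectrum protects the dynamics only if the generalized Brillouin zone lies on a circle. Otherwise a chain of length $L$ amplifies once the noise exceeds $(r_{\min}/r_{\max})^L$, to exponential accuracy, where $r_{\min}$ and $r_{\max}$ are the extreme radii of that zone. In particular, the conserved phases of the glide-time symmetric double chain become amplifying.**

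The non-Hermitian skin effect (NHSE) confines the eigenstates of an open lattice to its edges and is described by the generalized Brillouin zone (GBZ) [1,2]. Its dynamic counterpart [3] was observed by Li et al. [4] in a mechanical double chain with glide-time ($GT$) symmetry. They sorted the motion into dynamic phases using the spectrum under open boundary conditions (OBC). Phases $A,A',B,B'$ amplify, while phases $C,C'$ have real spectra and are called conserved. For clean chains, theory now gives a saddle-point growth rate at early times and the top of the OBC spectrum at late times [5–7]. Weak static scatterers expose the OBC spectrum even in the bulk [8].

Time-dependent perturbations are less well understood. Directional transport survives dephasing [9], but simulations show that weak noise destroys the saddle-point regime [10]. The closest precedent for our work is that of Hu et al. [11]. They found that a periodic boundary drive of amplitude $V$ can mix frequencies and make a real spectrum complex beyond a size proportional to $-\ln V$. In continuous media, time dependence is known to destabilize non-normal flows [12]. The gap between the large-domain spectrum and the best exponentially weighted spectrum is also known there, as remnant instability [13,14]. To our knowledge, the growth rate selected by weak noise has not been determined.

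Here we determine this rate, its crossover with noise strength, and the accompanying wave profile. The growth rate holds for almost every realization of the noise, not only on average. The results are theorems about linear dynamics in the limit of long chains and weak noise, and all are proved in Methods. We report no experiment or simulation, and nothing here contradicts the measurements on the ten-cell samples of Ref. [4].

## Theory of noisy open chains

Consider $L$ cells of $m$ sites, with site $j$ in cell $x_j$. The Hamiltonian is $(H\psi)_x=\sum_{|n|\le R}h_n\psi_{x+n}$, with $\psi_x=0$ outside $1\le x\le L$. Each on-site frequency fluctuates independently, as in the Haken–Strobl model [15]:

$$d\psi_j=-i(H\psi)_j\,dt-i\sqrt\Gamma\,\psi_j\circ dW_j .\tag{1}$$

The $W_j$ are standard Brownian motions, $\circ$ is the Stratonovich product, and $\Gamma>0$. The noise only rotates phases, so it supplies no wave energy $\|\psi\|^2$.

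Let $H(\beta)=\sum_nh_n\beta^n$ and $f(\beta,E)=\det[E-H(\beta)]$. Let $\beta^{-p}$ and $\beta^q$ be the extreme powers in $f$, and order its roots as $|\beta_1(E)|\le\dots\le|\beta_{p+q}(E)|$. The OBC continuum and its top are

$$\Lambda=\{E:|\beta_p|=|\beta_{p+1}|\},\qquad \mu=\max_{E\in\Lambda}\operatorname{Im}E .$$

The roots $\beta_p,\beta_{p+1}$ on $\Lambda$ form the GBZ. For $E\notin\Lambda$, we call the interval $\ln|\beta_p|<s<\ln|\beta_{p+1}|$ the gap at $E$. We call $E$ an edge energy if one of the two half-infinite chains has a solution at $E$ with $e^{-sx}\psi_x$ square summable for $s$ in the gap. We make three assumptions.

- **(A1)** We have $p,q\ge1$, and the two extreme coefficients of $f$ do not depend on $E$. The polynomial $\beta^pf$ is irreducible, and $f$ is not a function of $\beta^n$ for any $n\ge2$.
- **(A2)** Any site can be reached from any other site $r$ cells away in $O(1+r)$ nonzero hoppings inside the chain.
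- **(A3)** There are finitely many edge energies, and none has $\operatorname{Im}E>\mu$.

These hold for every single-band chain with $h_{\pm1}\ne0$, since scalar Toeplitz operators of index zero are invertible [16]. They also hold for the $GT$ model. The clean growth rate then tends to $\mu$ as $L\to\infty$.

Two functions control the noisy dynamics. The first is the Bloch growth rate in an imaginary gauge field $s$:

$$g(s)=\max\{\operatorname{Im}E:\ f(\beta,E)=0,\ |\beta|=e^s\},\qquad \nu=\min_s g(s).\tag{2}$$

It is convex and has a unique minimizer $s_*$. The second is defined for $\sigma\ge\mu$, with $\omega$ real:

$$D(\sigma)=a(\sigma)-b(\sigma),\quad a=\max_\omega\ln|\beta_p(\omega+i\sigma)|,\quad b=\min_\omega\ln|\beta_{p+1}(\omega+i\sigma)| .\tag{3}$$

It is the logarithmic round-trip gain per cell when the two legs may use different frequencies. It decreases strictly from $\kappa_c\equiv D(\mu)\ge0$ and vanishes at $\sigma=\nu$.

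**Theorem 1 (growth rate).** *Let $\Gamma\to0$ and $L\to\infty$ with $L^{-1}\ln(1/\Gamma)\to\kappa\in[0,\infty]$. Define $\sigma(\kappa)$ by*

$$D(\sigma(\kappa))=\kappa\quad(\kappa<\kappa_c),\qquad \sigma(\kappa)=\mu\quad(\kappa\ge\kappa_c).\tag{4}$$

*For each $\delta>0$, far enough along this limit, every nonzero initial state satisfies almost surely*

$$\sigma(\kappa)-\delta\le\liminf_{t\to\infty}\frac{\ln\|\psi(t)\|}{t}\le\limsup_{t\to\infty}\frac{\ln\|\psi(t)\|}{t}\le\sigma(\kappa)+\delta .$$

*The same bounds hold for $(2t)^{-1}\ln\mathbb E\|\psi(t)\|^2$. In particular, $\sigma(0)=\nu$.*

The mechanism is a feedback loop. A clean round trip keeps its frequency. Noise lets a wave travel out at the best frequency for one direction and return at the best frequency for the other. The two conversions cost a factor $\Gamma$ in amplitude and the trip gains $e^{DL}$, which gives Eq. (4).

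The case $\kappa=0$ includes taking $L\to\infty$ first and $\Gamma\to0$ afterwards. A long chain with uniform damping therefore needs a damping rate of at least $\nu$, rather than $\mu$, to be stable.

**Corollary.** *If $\Lambda$ is real, then*

$$\kappa_c=\ln(r_{\max}/r_{\min}),\tag{5}$$

*where $r_{\max}$ and $r_{\min}$ are the largest and smallest $|\beta|$ on the GBZ. Hence $\nu=0$ if and only if the GBZ lies on one circle centred at the origin.*

We next follow a pulse across the sample.

**Theorem 2 (space-time envelope).** *Let $\kappa=0$, and start with unit amplitude on one site of cell $\lfloor\eta L\rfloor$, where $0<\eta<1$. Define*

$$\Phi(\xi,\tau)=\min_s\,[\tau g(s)+s(\xi-\eta)].\tag{6}$$

*For every compact rectangle $\Omega\subset[0,1]\times(0,\infty)$ with nonempty interior,*

$$\frac1{2L}\ln\max_{(x_j/L,\,t/L)\in\Omega}\mathbb E|\psi_j(t)|^2\ \longrightarrow\ \max_\Omega\Phi .$$

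*If also $\ln(1/\Gamma)/\ln L\to\infty$, the same limit holds in probability without the average.*

Equation (6) has the form of a velocity-dependent Lyapunov exponent [17], but it remains valid after any number of boundary encounters. It describes three features of the motion.

First, the peak grows at the Bloch rate $g(0)$ and drifts with velocity $-g'(0)$ until it meets an edge. At a kink of $g$, the velocities fill the interval between the one-sided values.

Second, $\Phi-\tau\nu\to s_*(\xi-\eta)$ as $\tau\to\infty$. The final envelope is thus $e^{s_*x}$, with a single skin depth $1/|s_*|$. If $s_*\neq0$, convexity gives $-g'(0)$ the sign of $s_*$. The pulse therefore always accumulates at the edge toward which it first drifted.

Third, $\Phi(\eta,\tau)=\tau\nu$ for every $\tau$. At the source, one rate replaces both clean exponents of Refs. [6,7], and it already appears on times of order $L$.

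## Dynamic phases of the $GT$ double chain

The model of Ref. [4] has positive leg hoppings $t_1,t_2$ and rung hoppings $t_3,t_4$. Glide symmetry lets us take one rung as the cell, with the two legs exchanged on every second rung:

$$H(\beta)=\begin{pmatrix}0&A\\B&0\end{pmatrix},\qquad A=t_4+t_2\beta+\frac{t_1}\beta,\qquad B=t_3+t_1\beta+\frac{t_2}\beta .\tag{7}$$

Thus $f=E^2-Q$ with $Q=AB$, and $L$ counts rungs. Define

$$\chi=\frac{(t_1+t_2)(t_3+t_4)}{8t_1t_2},\qquad \Delta=\frac{(t_2-t_1)(t_3-t_4)}{8t_1t_2}.$$

**Theorem 3.** *Let $\Delta\ne0$. Then (A1)–(A3) hold, $\nu>0$, and $s_*$ has the sign of $-\Delta$.*

*Suppose further that $\chi^{2/3}-|\Delta|^{2/3}\ge1$. Let $y_\pm$ be the smallest positive solutions of*

$$\frac{|\Delta|}{\sinh y}-\frac{\chi}{\cosh y}=\pm1 .\tag{8}$$

*Then $\Lambda$ is real exactly when $Q(-e^{-y_-\operatorname{sgn}\Delta})\ge0$, and in that case $\kappa_c=y_--y_+$.*

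Under weak noise, all six phases of a long double chain therefore amplify, including $C$ and $C'$. The sign of $\Delta$ fixes the accumulation edge.

Near the Hermitian line, for fixed $\chi>1$ and $t_3\ne t_1+t_2$, the continuum is real. Expanding Eq. (8) gives

$$\kappa_c=\frac{2|\Delta|}{\chi^2-1}+O(|\Delta|^3).\tag{9}$$

This separates the $GT$ model from the Hatano–Nelson and non-Hermitian Su–Schrieffer–Heeger chains, with which Ref. [4] compares it. For positive hoppings, a diagonal similarity transformation makes those chains Hermitian and commutes with the noise. Their conserved phases survive.

In summary, the convex function $g$ determines the growth, drift and localization of waves in a long, weakly noisy chain. The OBC spectrum sets the growth rate only below the noise threshold $e^{-\kappa_cL}$, or when $\kappa_c=0$. Equation (4) could be tested by randomly modulating the on-site frequencies of existing mechanical lattices and varying their length.

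## Methods

We write $\mathcal L=\ln(1/\Gamma)$, $U(t)=e^{-iHt}$, $G(E)=(E-H)^{-1}$ and $S_s=\operatorname{diag}(e^{-sx_j})$. The constant $M$ bounds the absolute row and column sums of $H$. Constants $c,C>0$ do not depend on $L$, $\Gamma$ or the initial state.

**Root geometry.** On any fixed circle in $\beta$, $f=E^m[1+O(1/|E|)]$. Hence $p$ roots tend to zero and $q$ tend to infinity as $|E|\to\infty$.

Off $\Lambda$, the inner $p$ roots are the eigenvalues of a companion matrix analytic in $E$. The logarithm of its spectral radius, $\ln|\beta_p|$, is therefore subharmonic, and so is $-\ln|\beta_{p+1}|$. Both are continuous in the whole plane and tend to $-\infty$. The maximum principle shows that $\Lambda$ is nonempty, that $a$ strictly decreases, and that $b$ strictly increases. By the three-lines theorem, $a$ is convex and $b$ is concave.

The top point of $\Lambda$ gives $D(\mu)\ge0$. If $\Lambda$ is real, the maximum principle on its complement gives $a(0)=\ln r_{\max}$ and $b(0)=\ln r_{\min}$. This is Eq. (5).

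If $g(s)\le\sigma$, the circle $|\beta|=e^s$ carries no root for $\operatorname{Im}E>\sigma$. By continuity from infinity, it then encloses exactly $p$ roots. Together with strict monotonicity for the converse, this gives

$$g(s)\le\sigma\iff \sigma\ge\mu\ \text{ and }\ a(\sigma)\le s\le b(\sigma).\tag{M1}$$

So $g$ is convex, $D(\nu)=0$, and $s_*=a(\nu)$ is unique. By (A1), all roots satisfy $c|E|^{-m}\le|\beta|\le C|E|^m$ for large $E$. Equation (M1) then shows that $g$ grows exponentially in $|s|$.

Two root branches cannot have equal moduli on an open set. Their ratio would be a constant $\zeta$. Irreducibility excludes $\zeta=1$, and otherwise gives $f(\zeta\beta,E)=f(\beta,E)$, contrary to (A1). The set of $E$ at which two moduli coincide is thus semialgebraic of dimension at most one. It meets all but finitely many horizontal lines in finite sets.

**Two Toeplitz theorems.** Widom's theorem [18,19] states that if $\Lambda$ has zero area and the edge energies are finite in number, the OBC spectrum converges to their union. Hence $\mu_L\equiv\max\operatorname{Im}\operatorname{spec}H\to\mu$.

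The finite-section theorem [16, Ch. 6] states that large block Toeplitz matrices with a continuous symbol have uniformly bounded inverses if both half-infinite operators are invertible. For $\operatorname{Im}E>\mu$ and $s$ in the gap, the half-infinite versions of $S_s(E-H)S_s^{-1}$ have index zero. By (A3) they have no kernel. Therefore, for large $L$,

$$\|S_sG(E)S_s^{-1}\|\le \frac{C}{1+|E|},\qquad |G_{jl}(E)|\le \frac{Ce^{s(x_j-x_l)}}{1+|E|}.\tag{M2}$$

By Neumann series, these bounds are locally uniform in $E$. They also hold for any fixed $s$ at all sufficiently large $|E|$.

**Intensity equation.** The variables $e^{i\sqrt\Gamma W_j}\psi_j$ obey an ordinary differential equation whose hoppings have moduli $|H_{jl}|$. Consequently, along every noise path, $\ln\|\psi\|$ and $\ln\|\psi\|_\infty$ are $M$-Lipschitz in time. Likewise, $\ln\|S_s\psi\|$ is Lipschitz uniformly in $L$.

The Itô form of Eq. (1) has the extra drift $-\Gamma\psi/2$. Duhamel's formula and the Itô isometry give, for $I_j=\mathbb E|\psi_j|^2$,

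$$I_j(t)=e^{-\Gamma t}|(U(t)\psi(0))_j|^2+\Gamma\int_0^te^{-\Gamma u}\sum_l|U_{jl}(u)|^2I_l(t-u)\,du .\tag{M3}$$

Every term is nonnegative. For $\sigma>\mu$ and large $L$, Plancherel's theorem gives

$$K_{jl}(\sigma)\equiv\int_0^\infty e^{-2\sigma t}|U_{jl}(t)|^2dt=\int\frac{d\omega}{2\pi}|G_{jl}(\omega+i\sigma)|^2 .\tag{M4}$$

**Upper bounds.** Fix $\sigma>\sigma(\kappa)$, so that $D(\sigma)<\kappa$. In (M2), take $s$ near the bottom of the gap when $x_j\ge x_l$, and near its top otherwise. Compactness in $\omega$ gives, for any $\epsilon>0$,

$$K_{jl}\,e^{-(a+b)(x_j-x_l)}\le Ce^{(D+2\epsilon)|x_j-x_l|}.$$

The left side is a matrix similar to $K$. The spectral radius of $\Gamma K$ is thus at most $C\Gamma\sum_{|n|<L}e^{(D+2\epsilon)|n|}$, which tends to zero for small $\epsilon$.

Iterating (M3) now shows that $\int_0^\infty e^{-2\sigma t}\mathbb E\|\psi\|^2dt<\infty$. The unaveraged integral is then almost surely finite. The Lipschitz property turns both statements into the upper bounds of Theorem 1.

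For Theorem 2, fix $s$ and $\sigma>g(s)$. By (M1), $s$ lies in the gap along the whole line $\operatorname{Im}E=\sigma$. By (M2), the kernel (M4) for $S_sHS_s^{-1}$ has bounded column sums. The noise commutes with $S_s$, so for small $\Gamma$,

$$\int_0^\infty e^{-2\sigma t}\,\mathbb E\|S_s\psi(t)\|^2dt\le C\|S_s\psi(0)\|^2 .$$

Markov's inequality and the Lipschitz property give $|\psi_j(t)|\le e^{\sigma t+s(x_j-\eta L)+\epsilon L}$ for all $j,t$, with probability tending to one. The same bound holds for $I_j^{1/2}$. Covering $\Omega$ with finitely many choices of $s$ proves the upper bounds of Theorem 2.

**Routes.** A *flight* from $l$ to $j$ is specified by a unit interval $J\subset[0,\infty)$. Its duration is the midpoint of $J$, and its weight $w$ is defined by $e^{2w}=\int_J|U_{jl}|^2du$. For any interval $J'\subset[0,\infty)$, Eq. (M3) implies

$$\int_{J'+J}I_j\,dt\ \ge\ \Gamma e^{-\Gamma\sup J}e^{2w}\int_{J'}I_l\,dt .$$

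Normalize the initial state so that $\|\psi(0)\|_\infty=|\psi_z(0)|=1$. Then $\int_0^1I_z\,dt\ge c$. Consider a route of $k$ consecutive flights from $z$ to $j$, with total duration $T'$ and total weight $W$. Iteration gives a time $t$ with $|t-T'|\le k+1$ and

$$\tfrac12\ln I_j(t)\ge W-\tfrac12k\mathcal L-\Gamma T'-O(k+1).\tag{M5}$$

A *short flight* follows one nonzero hopping with $J=[0,1]$ and has $w\ge-C$. By (A2), moving $r$ cells with short flights takes time $O(1+r)$ and costs $O((1+r)\mathcal L)$ in (M5).

**Lemma 1.** *Fix $v$, set $\lambda(v)=\min_s[g(s)+sv]$, and let $T_0/\mathcal L\to\infty$. Suppose that the distance of a ray of velocity $v$ from the edges is much greater than $T_0$ up to time $kT_0$. There is a route of $k$ flights of duration $T_0$, joined by $O(k)$ short flights, that stays within $O(T_0)$ of the ray. It contributes at least $kT_0[\lambda(v)-o(1)]-O(T_0)$ to (M5).*

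*Proof.* Let $U_n^\infty(t)$ be the block of the infinite-chain propagator for displacement $n$. Let $w_n$ be the largest weight among its entries at duration $T_0$. Since $\sum_nU_n^\infty\beta^{-n}=e^{-iH(\beta)t}$, we have $\sum_n\|U_n^\infty(t)\|e^{-sn}\ge e^{g(s)t}$. Integrating over the unit interval, with the Cauchy–Schwarz and Jensen inequalities, gives

$$m\sum_ne^{w_n-sn}\ge e^{g(s)T_0}.$$

Choose $s_0$ with $g(\pm s_0)\pm s_0v>M+1$. The Taylor bound

$$\|U^\infty_n(t)\|\le\sum_{r\ge|n|/R}(Mt)^r/r!\tag{M6}$$

makes the terms with $|n|>C_1T_0$ negligible for $|s|\le s_0$, if $C_1$ is large. On this interval,

$$F(s)\equiv T_0^{-1}\max_{|n|\le C_1T_0}(w_n-sn)\ge g(s)-o(1),\qquad F(0)\le M+o(1).$$

Hence the convex, piecewise linear function $F(s)+sv$ has an interior minimum $s_1$. At $s_1$, the maximum defining $F$ is attained by displacements $n_1\le vT_0\le n_2$.

Use $n_2$ when the route is behind the ray, and $n_1$ otherwise. The total displacement is $kvT_0+O(T_0)$, so the total weight is $kT_0[F(s_1)+s_1v]+O(T_0)$.

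Each weight used is at least $-CT_0$. The edges affect only Taylor terms of order much greater than $T_0$, so they change these weights by $o(1)$. The scattering factors and the short flights that match sites within a cell cost $O(\mathcal L)=o(T_0)$ per long flight. ∎

**From averages to single realizations.** The Carbery–Wright inequality [20, Theorem 8] states that a real polynomial $Y$ of degree at most $d$ in Gaussian variables satisfies

$$\Pr\{|Y|\le\alpha(\mathbb EY^2)^{1/2}\}\le Cd\,\alpha^{1/d},$$

with $C$ universal. By $L^2$ approximation, it also holds for sums of Wiener chaoses of order at most $d$.

**Lemma 2.** *Let $\|\psi(0)\|_\infty=1$, $t\ge\mathcal L$ and $\ln t=o(\mathcal L)$. Suppose that $I_j(t)\ge e^{-2A_0t}$ for a fixed $A_0\ge0$. Then, for $0<\epsilon<1$, the probability that $|\psi_j(t)|^2<e^{-2\epsilon t}I_j(t)$ tends to zero, uniformly in $L$, $j$ and $\psi(0)$.*

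*Proof.* Iterating Duhamel's formula gives the chaos expansion of $\psi_j(t)$. Since $\sum_l|U_{jl}(u)|^2\le e^{2Mu}$, its $k$th term has mean square at most $e^{2Mt}(\Gamma t)^k/k!$.

Truncate at $d=\lceil B_0t/\mathcal L\rceil$, where $B_0=4(M+A_0+1)$. For small $\Gamma$, the remainder has mean square at most

$$e^{2Mt}(e\Gamma t/d)^d\le e^{2Mt}\Gamma^{d/2}\le e^{-2t}I_j(t).$$

The remainder therefore exceeds $e^{-\epsilon t}I_j^{1/2}$ with vanishing probability.

Either the real or the imaginary part $Y$ of the truncation has $\mathbb EY^2\ge I_j/4$. The probability that $|Y|\le2e^{-\epsilon t}I_j^{1/2}$ is at most

$$Cd\,(4e^{-\epsilon t})^{1/d}\le Ct\,\Gamma^{\epsilon/(B_0+1)}\to0 .$$

Outside these two events, $|\psi_j|\ge e^{-\epsilon t}I_j^{1/2}$. ∎

**Lower bound in Theorem 2.** Choose an interior point $(\xi,\tau)$ of $\Omega$ at which $\Phi$ is nearly maximal. Apply Lemma 1 with $v=(\xi-\eta)/\tau$, $T_0=(L\mathcal L)^{1/2}$ and $k=\lfloor\tau L/T_0\rfloor$. Since $\tau\lambda(v)=\Phi(\xi,\tau)$, Eq. (M5) gives the bound for the mean. Lemma 2 gives the unaveraged bound when $\ln L=o(\mathcal L)$.

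**Lower bound in Theorem 1.** Set $T=\mathcal L^4$ and fix $\sigma<\sigma(\kappa)$. We claim that every state with $\|\psi(0)\|_\infty=1$ has a site $j$ and a time $t=T+o(T)$ such that

$$\tfrac12\ln I_j(t)\ge\sigma T-o(T),\tag{M7}$$

uniformly in the state. There are three cases.

*Case $\kappa=0$.* Let $N=\min(L,\mathcal L^2)$ and $T_0=(N\mathcal L)^{1/2}$, so that $\mathcal L\ll T_0\ll N$. Short flights bring us at least $N/3$ cells from both edges at cost $O(N\mathcal L)=o(T)$. Lemma 1 with $v=0$ and $k=\lfloor T/T_0\rfloor$ then gives (M7), because $\lambda(0)=\nu$.

*Case $\kappa>0$, $\kappa\ge\kappa_c$.* Here $L=O(\mathcal L)$, so any site can be reached at cost $O(\mathcal L^2)$. Since $\|U(t)\|\ge e^{\mu_Lt}$, some flight of duration $T$ has weight at least $\mu_LT-\ln(mL)$. This gives (M7).

*Case $0<\kappa<\kappa_c$.* We may assume that $\sigma>\mu$, and that root moduli coincide at only finitely many points of the line $\operatorname{Im}E=\sigma$. Note that $D(\sigma)>\kappa$. Let $x$ and $y$ denote the first sites of cells $\lfloor(1-\epsilon)L\rfloor$ and $\lceil\epsilon L\rceil$, a distance $\ell$ apart.

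Choose a short interval of $\omega$ on which $\ln|\beta_p|>a-\epsilon$, all root moduli differ, and the $(1,1)$ cofactor of $E-H(\beta_p)$ is nonzero. This is possible because the cofactor is monic of degree $m-1$ in $E$. It therefore shares only finitely many zeros with the irreducible $f$.

The bulk Green function is

$$G_n^\infty=\oint\beta^n[E-H(\beta)]^{-1}\frac{d\beta}{2\pi i\beta},$$

taken over a circle in the gap. By residues, its $(1,1)$ entry at $n=\ell$ equals $c(E)\beta_p^\ell[1+o(1)]$, with $c(E)\neq0$.

The difference $G-G^\infty$ is a bounded number of terms, each a product of $G$, a hopping cut at an edge, and $G^\infty$. Both Green functions obey (M2) for any $s_1<s_2$ in the gap. At either edge, the terms contributing to the $(x,y)$ entry are therefore at most

$$Ce^{s_1\ell-(s_2-s_1)\epsilon L}.$$

Take $s_1$ close to $\ln|\beta_p|$ and shorten the interval if necessary. These terms are then exponentially smaller than $|\beta_p|^\ell$. Equation (M4), and the mirror argument with $\beta_{p+1}$, give

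$$K_{xy}\ge e^{2(a-2\epsilon)\ell},\qquad K_{yx}\ge e^{-2(b+2\epsilon)\ell}.$$

Times $t<cL$ contribute negligibly to these integrals, by the Taylor bound (M6), which also holds for the open chain. So do times $t>CL$, because $K(\sigma')\le e^{O(L)}$ for a fixed $\sigma'\in(\mu,\sigma)$.

Dividing the remaining times into unit intervals yields flights $y\to x$ and $x\to y$, with durations $T_1,T_2$ of order $L$. Their weights sum to at least $\sigma(T_1+T_2)+(D-6\epsilon)\ell$. One round trip thus contributes to (M5) at least

$$\sigma(T_1+T_2)+(D-6\epsilon)\ell-\kappa L-o(L).$$

This exceeds $\sigma(T_1+T_2)$ for small $\epsilon$. Reach $y$ by short flights and repeat the trip $\lfloor T/(T_1+T_2)\rfloor$ times. This proves (M7).

In all three cases, Lemma 2 and the Lipschitz property give $\ln\|\psi(T)\|_\infty\ge(\sigma-\epsilon)T$ with probability tending to one. Also $|\ln\|\psi(T)\|_\infty|\le MT$ always.

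By the Markov property, the increments of $\ln\|\psi\|_\infty$ over successive blocks of length $T$ have conditional means of at least $(\sigma-2\epsilon)T$. The strong law for bounded martingale differences gives the almost sure lower bound. Jensen's inequality gives the lower bound for the mean. ∎

**Proof of Theorem 3.** Multiplying out,

$$\frac{Q}{t_1t_2}=\beta^2+\beta^{-2}+4(\chi+\Delta)\beta+4(\chi-\Delta)\beta^{-1}+\text{const},$$

with $\chi>|\Delta|$. The map $\beta\to1/\beta$ reverses $\Delta$, so we take $\Delta>0$.

*Assumptions.* The product $Q=AB$ is a perfect square only if $A\propto B$, or if both factors have double roots. These cases require $t_1=t_2$ or $t_3=t_4$, respectively. So $E^2-Q$ is irreducible, and (A1) follows. Assumption (A2) is immediate.

At $E\ne0$, the bulk spinors are $(A(\beta),E)$. Since $h_{\pm1}$ are invertible, an edge state requires two roots $\beta,\beta'$ with parallel spinors. Then $A(\beta)=A(\beta')$, and $AB=E^2$ gives $B(\beta)=B(\beta')$. These equations force $\beta\beta'=t_1/t_2$ and $\beta\beta'=t_2/t_1$, a contradiction. For a double root, the conditions $A'=B'=0$ give the same contradiction. Only $E=0$ can be an edge energy, and $\mu\ge0$ by the symmetry $E\to-E$. Thus (A3) holds.

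*Amplification.* For $\beta=e^{-y+i\theta}$,

$$\operatorname{Im}Q=8t_1t_2\sin\theta\,[\Delta\cosh y-\chi\sinh y-\sinh y\cosh y\cos\theta].\tag{M8}$$

This vanishes on a whole circle only if $y=\Delta=0$. Since the eigenvalues are $\pm\sqrt Q$, we have $g(s)>0$ for every $s$. Hence $\nu=g(s_*)>0$.

*Direction.* On the unit circle, $Q/(t_1t_2)=2\cos2\theta+8\chi\cos\theta+8i\Delta\sin\theta+\text{const}$. This is a simple, regular, counterclockwise curve. Squaring maps the half-plane $\operatorname{Im}E>g(0)$ into its exterior.

Wherever $\operatorname{Im}E=g(0)$, the derivative $\partial_\theta E$ is therefore real and negative. The Cauchy–Riemann equations give $\partial_s\operatorname{Im}E>0$ at all such points. So the left derivative of $g$ at zero is positive, and $s_*<0$.

*The GBZ.* The left side $\varphi(y)$ of Eq. (8) decreases from $+\infty$ to its minimum $-(\chi^{2/3}-\Delta^{2/3})^{3/2}\le-1$, reached at $\tanh^3y=\Delta/\chi$. The equation $\cos\theta=\varphi(y)$, with $y_+\le y\le y_-$, thus defines a closed curve $\mathcal C$ around the origin. By (M8), $Q$ is real on $\mathcal C$.

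Off the real axis, the set $\operatorname{Im}Q=0$ has no crossings, so $Q$ is strictly monotone on the upper half of $\mathcal C$. It decreases from $Q_+=Q(e^{-y_+})$ to $Q_-=Q(-e^{-y_-})$. Indeed, the starting point is a critical point of $Q$ and its nondegenerate minimum along the positive axis, hence a local maximum along $\mathcal C$.

For $Q_-<z<Q_+$, the equation $Q=z$ has a conjugate pair of roots on $\mathcal C$. It also has a negative root of modulus below $e^{-y_-}$, since $Q\to+\infty$ as $\beta\to0^-$. The four roots have product one, so the last has modulus above one. The pair on $\mathcal C$ is therefore the middle pair.

For $z\notin[Q_-,Q_+]$, the argument principle places exactly two roots inside $\mathcal C$. Consider the logarithm of the largest inner modulus divided by the smallest outer modulus. It is subharmonic in $z$, has nonpositive boundary values on the interval, and tends to $-\infty$ at infinity. It is therefore negative.

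Hence $\Lambda=\{E:E^2\in[Q_-,Q_+]\}$ and the GBZ is $\mathcal C$. The continuum is real exactly when $Q_-\ge0$, and Eq. (5) then gives $\kappa_c=y_--y_+$. ∎
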